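# Laplace and saddlepoint approximations when the dimension is proportional to the sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the logarithmic Laplace and saddlepoint expansions in dimension $d$, with sample size $n$, have remainder at most $d\,(C(d+L)/n)^L$ at order $L$. The constant is independent of $L$, and the bound is sharp. For analytic models the expansions therefore remain accurate for $d\le cn$, with exponentially small error at optimal truncation. For every log-concave distribution, the uncorrected approximations have relative error $O(d/n)$, with an absolute constant, throughout the interior of the support. The main tool is a dimension-free theorem on the non-vanishing of complex Gaussian integrals.

## 1. Introduction

### Previous results

Tang and Reid [1] proved relative error bounds for the Laplace approximation to a posterior density and for Daniels's saddlepoint approximation. When the derivatives scale like $n$, their bounds lie between $O(d^3/n)$ and $O(d^4/n)$. To my knowledge, the best later results are the following, stated for derivative tensors of bounded operator norm.

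* **Laplace.** Anya Katsevich [2] obtained an additive expansion with the sharp remainder $O_L((d^2/n)^L)$. Katsevich and Katsevich [3] expanded the logarithm of the integral, as Shun and McCullagh [5] had done formally. For each fixed $L$ their remainder is $O_L(d^{L+1}/n^L)$, provided this tends to zero, with extra logarithms if $d\lesssim\log n$. This covers $d\le n^{1-\epsilon}$. They identify $d=o(n)$ as the limit of validity of such expansions.
* **Saddlepoint.** Alexander Katsevich [4] proved relative error $O(d^2/n)$ for $d=o(\sqrt n)$, up to terms exponentially small in $d$. His theorem includes log-concave laws. Near the mean, a correction factor improves the error to $O(d^{5/2}/n^{3/2})$.

### What is new

1. **Laplace (Theorem 1).** The remainder is at most $d(C(d+L)/n)^L$, uniformly in $L$. For fixed $L$, this gives the local expansion of [3] under the same smoothness, without the logarithms or the condition $d^{L+1}/n^L\to0$. For analytic integrands $L$ may grow, and the expansion is accurate in the proportional regime $d\le cn$.
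2. **Saddlepoint (Theorem 2).** The same bound holds at every order. This extends the range of dimensions from $o(\sqrt n)$ to $cn$.
3. **Uncorrected approximations (Theorem 3, Corollary 4).** For i.i.d. data the error is controlled by skewness and thin-shell width. For log-concave laws this improves $d^2/n$ to the optimal rate $d/n$.

Section 7 proves sharpness.

Two limits of scope should be noted. Our global decay conditions are stronger than those of [3, 4], which weaken as $d$ grows. We use them only to discard the tail of the integral. Also, for regression likelihoods with random design, the derivative constant $A$ below can grow with $d$ and $L$, and we claim no gain over [2] there.

### Method and credit

When $d\gg\sqrt n$, the saddlepoint integral can be smaller than the integral of its modulus by a factor $e^{-cd^2/n}$. We therefore first show that it cannot vanish, and then expand its logarithm by Cauchy estimates.

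The passage from zero-freeness to approximation is Barvinok's method [6]. Our zero-freeness proof treats integration by parts as a contraction on moments, as is done for matrix models in [7]. It uses the classical fact that holomorphic functions on a ball are smoother in complex-tangential directions [8]. The averaging over directions in Section 6 is in the spirit of [9].

## 2. Results

Throughout, $G$ has the standard Gaussian law $\gamma$ on $\mathbb R^d$, and $B_r$ is the real closed ball of radius $r$. The constants $C,c$ are absolute unless stated otherwise and may change from line to line. Put
$$\varepsilon_L=(d+L)/n .$$

Let $f_j$ ($j\ge3$) and $h_j$ ($j\ge1$) be real homogeneous polynomials of degree $j$. Define $F_s$, and define the numbers $b_k$ by an identity of formal power series:
$$F_s(x)=\sum_{j\ge1}s^j\big(h_j(x)-f_{j+2}(x)\big),\qquad \log \mathbb E\,e^{F_s(G)}=\sum_{k\ge1}b_ks^{2k}.\tag{1}$$
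Odd powers vanish because $F_{-s}(x)=F_s(-x)$. The $b_k$ are the classical cumulant coefficients. Each $b_k$ depends only on $f_3,\dots,f_{2k+2}$ and $h_1,\dots,h_{2k}$.

### Laplace integrals

Move the minimizer of $f$ to $0$ and normalize the Hessian there to the identity. Let
$$I=\Big(\frac n{2\pi}\Big)^{d/2}\int_{\mathbb R^d}e^{h(x)-nf(x)}dx ,$$
and let $I_r$ be the same integral over $B_r$. If the integrand is a posterior kernel, then $I$ is the ratio of the Laplace approximation of the posterior density to the true density, at every point.

**Theorem 1.** *Let $L\ge1$, $A>0$ and $200d/n\le r^2\le c/A^2$. Suppose that on $B_r$*
$$\Big|f(x)-\tfrac12|x|^2-\sum_{j=3}^{2L+1}f_j(x)\Big|\le A^{2L}|x|^{2L+2},\qquad |f_j(x)|\le A^{j-2}|x|^j,$$
$$\Big|h(x)-\sum_{j=1}^{2L-1}h_j(x)\Big|\le A^{2L}|x|^{2L},\qquad |h_j(x)|\le A^{j}|x|^j .$$
*Then*
$$\Big|\log I_r-\sum_{k<L}b_kn^{-k}\Big|\le d\,(CA^2\varepsilon_L)^L+Ce^{-nr^2/6}.\tag{2}$$
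*Suppose also that $e^{h-nf}\le(1+|x|^2)^{-\kappa n}$ outside $B_r$, where $\kappa>0$. Then there are $c',C'>0$, depending only on $A,r,\kappa$, such that for $d\le c'n$,*
$$\Big|\log I-\sum_{k<L}b_kn^{-k}\Big|\le d\,(C'\varepsilon_L)^L.\tag{3}$$

If $f,h$ are analytic and the bounds on $f_j,h_j$ hold for all $j$, then the Taylor hypotheses hold for every $L$ with $2A$ in place of $A$. The right side of (3) is then at most $de^{-L}$ whenever $d+L\le n/(eC')$. So for $d$ up to a small multiple of $n$, taking $O(\log n)$ terms gives any prescribed polynomial accuracy. Taking $L$ proportional to $n$ gives an error exponentially small in $n$.

### Saddlepoint approximation

Let $S$ be a random vector whose cumulant generating function $\mathcal K$ is finite near $\tau$. Put $a=\nabla\mathcal K(\tau)$ and $nH=\nabla^2\mathcal K(\tau)$, and assume $H\succ0$. The saddlepoint approximation to the density at $a$ is
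$$\hat p(a)=e^{\mathcal K(\tau)-\tau\cdot a}\det(2\pi nH)^{-1/2}.$$
Define
$$f(x)=\frac{\mathcal K(\tau+H^{-1/2}x)-\mathcal K(\tau)-a\cdot H^{-1/2}x}{n},\qquad
\Phi(t)=\mathbb E\,e^{\tau\cdot S-\mathcal K(\tau)+it\cdot H^{-1/2}(S-a)} .$$
Near $0$ we have $f=\frac12|x|^2+\sum_{j\ge3}f_j$. Define $b_k$ by (1) with $h=0$. If $\Phi$ is integrable, then $S$ has a continuous density $p$, and Fourier inversion gives
$$J:=\frac{p(a)}{\hat p(a)}=\Big(\frac n{2\pi}\Big)^{d/2}\int_{\mathbb R^d}\Phi(t)\,dt.\tag{4}$$

**Theorem 2.** *Suppose $|f_j(x)|\le A^{j-2}|x|^j$ for all $j\ge3$, and $|\Phi(t)|\le(1+|t|^2)^{-\kappa n}$ for all $t$, where $\kappa>0$. There are $c',C'>0$, depending only on $A,\kappa$, such that for $d\le c'n$ we have $J>0$ and*
$$\Big|\log J-\sum_{k<L}b_k(-n)^{-k}\Big|\le d\,(C'\varepsilon_L)^L\qquad\text{for all }L\ge1.\tag{5}$$

### Independent samples

Let $S$ be a sum of $n$ independent copies of $X$, which has cumulant generating function $K$. Put $\bar x=\nabla K(\tau)$. Let $X_\tau$ have the law of $X$ tilted by $e^{\tau\cdot x-K(\tau)}$, and let $Y=H^{-1/2}(X_\tau-\bar x)$. Then $Y$ has mean zero and identity covariance, and $f$ is its cumulant generating function.

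With this $f$ and $h=0$, $I$ is the ratio of the exponential-family evidence $\int e^{n(\vartheta\cdot\bar x-K(\vartheta))}d\vartheta$ to its Laplace approximation. In $I$, the number $n$ need not be an integer, so conjugate priors are included. Define
$$\Lambda=d+\big\||Y|^2-d\big\|_{L^4}^2+\big\|\mathbb E\,Y^{\otimes3}\big\|_{\rm HS}^2 .$$

**Theorem 3.** *Suppose $\mathbb E e^{|u\cdot Y|/\sigma}\le2$ for all unit vectors $u$, and $|\mathbb Ee^{it\cdot Y}|\le(1+|t|^2)^{-\kappa}$ for all $t$, where $\sigma,\kappa>0$. There are $c',C'>0$, depending only on $\sigma,\kappa$, such that for $d\le c'n$ and all $L\ge1$, the left sides of (3) and (5) are at most*
$$\frac{\Lambda}{d}\,(C'\varepsilon_L)^L .$$
*In particular, $|\log I|$ and $|\log J|$ are at most $2C'\Lambda/n$.*

**Corollary 4.** *Let $X$ have any log-concave density on $\mathbb R^d$, let $\bar x$ be any interior point of its support, and let $n\ge Cd$. Then a saddlepoint $\tau$ exists, and the left sides of (3) and (5) are at most $(C\varepsilon_L)^L$ for all $L\ge1$. Moreover,*
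$$\max\{|\log I|,|\log J|\}\le\frac{3d}{4n}+C\frac{d^2}{n^2}.$$

## 3. A non-vanishing theorem

On $\mathbb C^d$, $|z|$ is the Hermitian norm and $z\cdot w=\sum z_iw_i$. Let $\mathcal P_k$ be the space of complex homogeneous polynomials of degree $k$, with norm
$$\|P\|=\sup\{|P(z)|:z\in\mathbb C^d,\ |z|\le1\}.$$

**Lemma 5.** *Let $P\in\mathcal P_k$ with $k\ge1$, and let $|z|\le1$ and $|u|=1$. Then*
$$|\nabla P(z)|\le ek\|P\|,\qquad|\partial_u^2P(z)|\le2ek^2\|P\|,\qquad|\Delta P(z)|\le11k(d+k)\|P\|.$$

*Proof.* Take $\|P\|=1$. For complex $|\zeta|\le1/k$ we have $|P(z+\zeta u)|\le(1+1/k)^k\le e$. Cauchy's estimates give the first two bounds.

If $u$ is real and orthogonal to $\operatorname{Re}z$ and $\operatorname{Im}z$, then $|z+\zeta u|^2\le1+|\zeta|^2$. Hence $|P(z+\zeta u)|\le\sqrt e$ for $|\zeta|\le k^{-1/2}$, and so $|\partial_u^2P(z)|\le2\sqrt e\,k$.

Compute $\Delta$ in a real orthonormal basis in which all but at most two vectors are of this kind. This gives $|\Delta P(z)|\le4ek^2+2\sqrt e\,kd$. ∎

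We also need a Gaussian tail bound. If $R^2\ge200d$, Markov's inequality for $e^{|G|^2/4}$ gives
$$\mathbb P(|G|\ge R-1)\le2^{d/2}e^{-(R-1)^2/4}\le e^{-R^2/5}.\tag{6}$$
The density of $|G|$ decreases on $[\sqrt d,\infty)$, so its value at $R$ is also at most $e^{-R^2/5}$.

**Proposition 6.** *Let $R^2\ge200d$ and $Q=\sum_{j\ge1}Q_j$ with $Q_j\in\mathcal P_j$. If*
$$\sum_{j\ge1}j\|Q_j\|(2R)^j\le R^2/200,\tag{7}$$
*then*
$$\Big|\int_{B_R}e^Qd\gamma\Big|\ge\tfrac12e^{-R^2/200}.$$

*Proof.* Fix $t\in[0,1]$. Write $\langle u\rangle=\int_{B_R}ue^{tQ}d\gamma$ and $Z(t)=\langle1\rangle$. Define
$$\mu_k=\sup\{|\langle P\rangle|:P\in\mathcal P_k,\ \|P\|(2R)^k\le1\},\qquad\mu=\sup_{k\ge0}\mu_k,\qquad\eta=e^{-R^2/30}.$$
Thus $\mu_0=|Z(t)|$. We claim that
$$\mu_k\le\mu/2+\eta\qquad(k\ge1).\tag{8}$$

On $B_R$ we have $|Q|\le R^2/200$, and $|P|\le2^{-k}$ for every $P$ in the supremum. Therefore $\mu_k\le2^{-k}e^{R^2/200}$. It follows that $\mu<\infty$, and that $\mu_k\le\eta$ for $k>R^2/16$.

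Now let $1\le k\le R^2/16$, and let $\varphi$ be the Gaussian density. Apply the divergence theorem to $e^{tQ}\varphi\nabla P$ and use $x\cdot\nabla P=kP$:
$$\langle P\rangle=\frac1k\langle\Delta P\rangle+\frac tk\sum_j\langle\nabla Q_j\cdot\nabla P\rangle-\frac1R\int_{\partial B_R}Pe^{tQ}\varphi .$$
Here $\Delta P\in\mathcal P_{k-2}$ (it is zero if $k=1$) and $\nabla Q_j\cdot\nabla P\in\mathcal P_{j+k-2}$. By Lemma 5 and (7), the first two terms have total modulus at most
$$\mu\Big(\frac{11(d+k)}{4R^2}+\frac{e^2}{4R^2}\sum_jj\|Q_j\|(2R)^j\Big)\le\mu\Big(\frac{11}4\Big(\frac1{200}+\frac1{16}\Big)+\frac{e^2}{800}\Big)\le\frac\mu2 .$$
The boundary term has modulus at most $e^{R^2/200-R^2/5}\le\eta$. This proves (8).

From (8) we get $\mu\le\max\{|Z(t)|,2\eta\}$. Hence
$$|Z'(t)|=|\langle Q\rangle|\le\frac{R^2}{200}\max\{|Z(t)|,2\eta\}.$$
We have $Z(0)\ge1/2$. On any initial interval where $|Z|\ge2\eta$, the last inequality gives $|Z(t)|\ge\frac12e^{-tR^2/200}$. This lower bound is strictly greater than $2\eta$ for $t\le1$, because $R^2\ge200$. By continuity it holds on all of $[0,1]$. ∎

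## 4. The expansion for a complex parameter

Let $\theta$ be uniform on the real unit sphere. Put $V=\sum_{j\ge3}f_j$ and
$$Z_R(s)=\int_{B_R}e^{F_s}d\gamma .$$

**Proposition 7.** *Suppose $\|f_j\|\le A^{j-2}$ and $\|h_j\|\le A^j$ for all $j$. Let $D\ge1$ satisfy*
$$\mathbb E|\nabla V(\zeta\theta)|^2+|\mathbb EV(\zeta\theta)|\le\frac DdA^2|\zeta|^4\qquad\Big(\zeta\in\mathbb C,\ |\zeta|\le\frac1{2A}\Big).\tag{9}$$
*If $R^2\ge200d$, $s\in\mathbb C$ and $A|s|R\le c$, then for every $L\ge1$,*
$$Z_R(s)=\exp\Big(\sum_{k<L}b_ks^{2k}+\mathcal E\Big),\qquad|\mathcal E|\le D\big(CA^2(d+L)|s|^2\big)^L+Ce^{-R^2/6}.$$
*The number $\mathcal E$ is real when $s^2$ is real. Condition (9) always holds with $D=Cd$.*

*Proof.* Replace $f_j,h_j,s$ by $A^{2-j}f_j,\ A^{-j}h_j,\ As$. This reduces the statement to $A=1$.

For $|\zeta|\le1/2$, Lemma 5 gives $|\nabla V(\zeta\theta)|\le C|\zeta|^2$. Since $f_3$ is odd, $|\mathbb EV(\zeta\theta)|\le2|\zeta|^4$. This proves the last assertion.

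**Step 1: the logarithm exists.** Let $R^2\ge200d$ and $|s|R\le\alpha\le1/4$. For $Q=F_s$, the left side of (7) is at most
$$4R^2\sum_{j\ge3}j(2\alpha)^{j-2}+\sum_{j\ge1}j(2\alpha)^j\le C\alpha R^2 .$$
By Lemma 5, also $|\partial_u^2F_s|\le C\alpha$ on $B_R$ for unit vectors $u$. Fix an absolute $\alpha$ so small that (7) holds and $|\partial_u^2F_s|\le1/2$.

By Proposition 6, $Z_R$ has no zeros on $|s|\le\alpha/R$. It is even, and positive for real $s$. Thus on this disc
$$\ell_R(s):=\log\frac{Z_R(s)}{Z_R(0)}=\sum_{k\ge1}b_{k,R}s^{2k},\qquad b_{k,R}\in\mathbb R.$$
Let $\gamma_R$ be $\gamma$ conditioned on $B_R$. Each $b_{k,R}$ is a fixed polynomial in finitely many moments of $\gamma_R$, so $b_{k,R}\to b_k$ as $R\to\infty$.

**Step 2: radius of order $\sqrt d$.** Suppose $200d\le R^2\le800d$ and $|s|\le\alpha/R$. Put $U=\operatorname{Re}F_s$, and let $\nu$ be the probability measure proportional to $e^U\gamma_R$. Its potential has Hessian at least $\frac12\mathrm{Id}$ on the convex set $B_R$. The Bakry–Émery logarithmic Sobolev inequality [10, Proposition 3.1] therefore gives
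$$\mathrm{KL}(\gamma_R\|\nu)\le\int\Big|\nabla\log\frac{d\gamma_R}{d\nu}\Big|^2d\gamma_R.$$
Consequently,
$$\operatorname{Re}\ell_R(s)\le\log\int e^Ud\gamma_R\le\int U\,d\gamma_R+\int|\nabla U|^2d\gamma_R .$$

Write $F_s(x)=\sum_jh_j(sx)-s^{-2}V(sx)$ and integrate in polar coordinates. By (9), the terms involving $V$ contribute at most $C(D/d)|s|^2R^4\le CD$. The function $\sum_jh_j(sx)$ and its gradient are bounded by $C$ on $B_R$. Hence $\operatorname{Re}\ell_R\le CD$ on the disc.

Carathéodory's inequality says that a holomorphic function on $|s|\le\rho$, vanishing at $0$ and with real part at most $B$, has $m$-th Taylor coefficient of modulus at most $2B\rho^{-m}$. Therefore
$$|b_{k,R}|\le CD(R/\alpha)^{2k}.\tag{10}$$

**Step 3: doubling the radius.** Let $R^2\ge200d$ and $|s|\le\alpha/(2R)$. Then $|F_s|\le R^2/50$ on $B_{2R}$. By (6) and Proposition 6,
$$\Big|\frac{Z_{2R}(s)}{Z_R(s)}-1\Big|\le2e^{R^2/200+R^2/50-R^2/5}\le e^{-R^2/6}.$$
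So $|\ell_{2R}-\ell_R|\le Ce^{-R^2/6}$ on this disc. Cauchy's estimate gives
$$|b_{k,2R}-b_{k,R}|\le Ce^{-R^2/6}(2R/\alpha)^{2k}.\tag{11}$$

**Step 4: summation.** Let $|s|R\le\alpha/2$. Put $R_m=2^mR_0$, where $R_0$ is chosen so that $200d\le R_0^2<800d$ and $R=R_N$ for some integer $N\ge0$. Put $y_m=(2R_m|s|/\alpha)^2$, so that $y_m\le1/4$ for $m<N$. We have
$$\ell_R(s)-\sum_{k<L}b_ks^{2k}=\sum_{k\ge L}b_{k,R}s^{2k}+\sum_{k<L}(b_{k,R}-b_k)s^{2k}.$$

In the first sum, telescope from $R_0$ to $R_N$. By (10) and (11), its modulus is at most
$$CD(R_0|s|/\alpha)^{2L}+C\sum_{m<N}e^{-R_m^2/6}y_m^L .$$
In the second sum, telescope from $R_N$ to infinity. Since $\sum_{1\le k<L}y^k\le1+(2y)^L$ for $y\ge0$, its modulus is at most
$$C\sum_{m\ge N}e^{-R_m^2/6}\big(1+(2y_m)^L\big).$$

The inequality $R_m^{2L}e^{-R_m^2/12}\le(12L)^L$ gives
$$\sum_{m\ge0}e^{-R_m^2/6}(2y_m)^L\le(CL|s|^2)^L.$$
The total is therefore at most $D(Cd|s|^2)^L+(CL|s|^2)^L+Ce^{-R^2/6}$. Finally, $|\log Z_R(0)|\le2e^{-R^2/5}$ by (6). ∎

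## 5. Proofs of Theorems 1 and 2

We begin with two elementary facts.

**Real and complex norms.** For $P\in\mathcal P_k$, the coefficient of $e^{ikt}$ in $P(\operatorname{Re}(e^{it}z))$ is $2^{-k}P(z)$. Hence $\|P\|\le2^k\sup_{B_1}|P|$. The real bounds on $f_j,h_j$ in Theorems 1 and 2 thus imply the complex bounds in Proposition 7, with $8A$ in place of $A$.

**Tails.** For $m\ge d+2$,
$$\int_{\mathbb R^d}(1+|x|^2)^{-m}dx=\pi^{d/2}\frac{\Gamma(m-d/2)}{\Gamma(m)}\le(2\pi/m)^{d/2}.$$
Taking $m=\kappa n/2$, we obtain for $\kappa n\ge6d$
$$\Big(\frac n{2\pi}\Big)^{d/2}\int_{|x|>r}(1+|x|^2)^{-\kappa n}dx\le(2/\kappa)^{d/2}(1+r^2)^{-\kappa n/2}.\tag{12}$$
Suppose the normalized integral over $B_r$ is at least $e^{-Cd}$. If $d\le c'n$ with $c'$ small enough, adding a tail bounded by (12) changes its logarithm by at most
$$e^{-c'n}\le\big(L/(c'n)\big)^L\le(C'\varepsilon_L)^L.\tag{13}$$

**Proof of Theorem 1.** Set $f_j=0$ for $j>2L+1$ and $h_j=0$ for $j>2L-1$. This does not affect $b_k$ for $k<L$. Take $s=n^{-1/2}$ and $R=r\sqrt n$. The substitution $y=\sqrt n\,x$ gives
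$$I_r=\int_{B_R}e^{F_s+\xi}d\gamma,\qquad|\xi(y)|\le(A^2|y|^2/n)^L(1+|y|^2).$$
Since $Ar$ is small, $|F_s|+|\xi|\le(1+|y|^2)/16$ on $B_R$.

For $t\in[0,1]$, let $\nu_t$ be the probability measure on $B_R$ proportional to $e^{F_s+t\xi}\gamma$. Its normalizing constant is at least $\frac12e^{-(1+2d)/16}$, because $\mathbb P(|G|^2\le2d)\ge1/2$. It follows that $\int e^{|y|^2/8}d\nu_t\le C^d$. Hence $\int|y|^{2m}d\nu_t\le(C(d+m))^m$ for all $m\ge1$, and
$$|\log I_r-\log Z_R(s)|=\Big|\int_0^1\!\!\int\xi\,d\nu_t\,dt\Big|\le(A^2/n)^L\big(C(d+L)\big)^{L+1}\le d(CA^2\varepsilon_L)^L.$$
The last step uses $d+L\le2^Ld$.

Proposition 7 with $D=Cd$ now gives (2). The bound on the normalizing constant at $t=1$ shows that $I_r\ge e^{-Cd}$. So (12) and (13) give (3), with the term $Ce^{-nr^2/6}$ absorbed as in (13). ∎

**Proof of Theorem 2.** Take $r=c/A$, $R=r\sqrt n$ and $s=i/\sqrt n$. For $d\le c'n$ we have $R^2\ge200d$.

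Extend $f$ to the complex ball of radius $r$ by its power series. The functions $\Phi(t)$ and $e^{nf(it)}$ are real-analytic on $B_r$ and agree near $0$, so they agree on $B_r$. Thus
$$\Phi(y/\sqrt n)=e^{-|y|^2/2+F_s(y)}\qquad(y\in B_R).$$
The contribution of $B_r$ to (4) is therefore $Z_R(s)$.

By Proposition 7, this number is positive and has the required expansion, since $s^{2k}=(-n)^{-k}$. The case $L=1$ shows that $Z_R(s)\ge e^{-Cd}$, because $A^2d/n\le A^2r^2\le1$. Now apply (12) and (13). ∎

## 6. Proofs of Theorem 3 and Corollary 4

In the next lemma and its proof, constants may depend on $\sigma$.

**Lemma 8.** *Let $Y$ have mean zero and identity covariance, with $\mathbb Ee^{|u\cdot Y|/\sigma}\le2$ for all unit $u$. Let $f$ be its cumulant generating function. There is $A=A(\sigma)$ such that $\|f_j\|\le A^{j-2}$ for all $j\ge3$ and (9) holds with $D=C\Lambda/d$.*

*Proof.* For $p\ge1$ and $z\in\mathbb C^d$ we have $\|z\cdot Y\|_p\le Cp|z|$. Hence $M(z)=\mathbb Ee^{z\cdot Y}$ satisfies $|M-1|\le1/2$ on a complex ball of radius $c$. Cauchy's estimates for $f=\log M$ give the bounds on $f_j$.

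Take $\theta$ independent of $Y$, and put
$$\delta^2=\Lambda/d^2\ge1/d,\qquad\beta_k=\mathbb EG_1^k,\qquad g_k(x)=\mathbb E[Y(x\cdot Y)^k].$$
We claim that for every $k\ge1$,
$$|\mathbb E(\theta\cdot Y)^k-\beta_k|\le(Ck)^k\delta^2,\qquad\mathbb E|g_k(\theta)|^2\le\beta_{k+1}^2+(Ck)^{2k}\delta^2.\tag{14}$$
For $k>d$, both bounds follow from $\|u\cdot Y\|_p\le Cp$ and $\delta^2\ge1/k$. So assume $k\le d$.

**Radial moments.** Put $\rho=|Y|/\sqrt d$, and let primes denote independent copies. For even $p$,
$$\mathbb E(\theta\cdot Y)^p=\beta_p\frac{\mathbb E|Y|^p}{\mathbb E|G|^p},\qquad d^{p/2}\le\mathbb E|G|^p\le(d+p)^{p/2}.\tag{15}$$
Since $\beta_p\ge(cp)^{p/2}$ for even $p$, it follows that for $1\le p\le16d$,
$$\|\rho\|_p\le C\sqrt p,\qquad\|Y\cdot Y'\|_p\le Cp^{3/2}\sqrt d.\tag{16}$$

Let $w=\rho^2-1$, so that $\mathbb Ew=0$ and $\|w\|_4\le\delta$. For even $m$ with $0\le m\le k$, put $q_m=\rho^m-1$. Taylor's formula gives
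$$|q_m|\le k|w|(1\vee\rho)^k,\qquad|q_m-\tfrac m2w|\le k^2w^2(1\vee\rho)^k.$$
By Hölder's inequality and (16),
$$\|q_m\|_2\le(Ck)^{k/2}\delta,\qquad|\mathbb Eq_m|\le(Ck)^{k/2}\delta^2.\tag{17}$$

For odd $k$, the left side of the first bound in (14) is zero. For even $k$, that bound follows from (15), (17), $\beta_k\le k^{k/2}$ and
$$1-k^2/d\le d^{k/2}/\mathbb E|G|^k\le1.$$

**The second bound in (14).** By homogeneity and Wick's formula,
$$\mathbb E|g_k(\theta)|^2\le d^{-k}\,\mathbb E\big[(Y\cdot Y')(G\cdot Y)^k(G\cdot Y')^k\big]=\sum_jN_j\Xi_j.$$
The sum is over $0\le j\le k$ with $k-j$ even. Here $N_j$ counts the pairings of two groups of $k$ points that have exactly $j$ pairs joining the groups. With $q=q_{k-j}$,
$$\Xi_j=d^{-j}\,\mathbb E\big[(Y\cdot Y')^{j+1}(\rho\rho')^{k-j}\big]=d^{-j}\big\|\mathbb E[Y^{\otimes(j+1)}(1+q)]\big\|_{\rm HS}^2 .$$
We have $\sum_jN_j\le(2k)^k$. For odd $k$, $N_1=(k!!)^2=\beta_{k+1}^2$. It therefore suffices to show that $\Xi_j\le\mathbf 1_{j=1}+(Ck)^k\delta^2$. This follows from (16), (17) and the four estimates below.

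* For $j=0$, Bessel's inequality gives $\Xi_0=|\mathbb E[Yq]|^2\le\|q\|_2^2$.
* For $j=1$, the matrix $B=\mathbb E[YY^\top q]$ has $\|B\|_{\rm op}\le C\|q\|_2$. Hence
$$\Xi_1=d^{-1}\|\mathrm{Id}+B\|_{\rm HS}^2\le1+2\mathbb E[(1+w)q]+C\|q\|_2^2.$$
* For $j=2$,
$$\Xi_2\le2d^{-2}\|\mathbb EY^{\otimes3}\|_{\rm HS}^2+2d^{-2}\mathbb E[(Y\cdot Y')^3qq']\le2\delta^2+Cd^{-1/2}\|q\|_2^2.$$
* For $j\ge3$, the Cauchy–Schwarz inequality gives
$$\Xi_j\le d^{-j}(Ck^{3/2}\sqrt d)^{j+1}(Ck)^{k-j}=\frac{C^{k+1}k^{k+3}}d\Big(\frac kd\Big)^{(j-3)/2}.$$
Here $k/d\le1$ and $1/d\le\delta^2$.

This proves (14).

**Summing the series.** We have $\mathbb E[\theta\cdot g_k(\theta)]=\mathbb E(\theta\cdot Y)^{k+1}$. Expanding the square and using (14) therefore gives
$$\mathbb E|g_k(\theta)-\beta_{k+1}\theta|^2\le(Ck)^{2k}\delta^2 .$$
Also,
$$\nabla M(\zeta\theta)=\sum_{k\ge1}\frac{\zeta^k}{k!}g_k(\theta),\qquad \zeta e^{\zeta^2/2}=\sum_{k\ge1}\frac{\zeta^k}{k!}\beta_{k+1}.$$
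So for complex $|\zeta|\le c$,
$$\|\nabla M(\zeta\theta)-\zeta e^{\zeta^2/2}\theta\|_{2}\le C\delta,\quad\|M(\zeta\theta)-e^{\zeta^2/2}\|_2\le C\delta,\quad|\mathbb EM(\zeta\theta)-e^{\zeta^2/2}|\le C\delta^2 .$$
The second bound follows by integrating the first along the segment from $0$ to $\zeta$. The third follows from the first bound in (14).

Put $W=M(\zeta\theta)e^{-\zeta^2/2}-1$. After decreasing $c$, we have $|W|\le1/2$. Then $V(\zeta\theta)=\log(1+W)=W+O(|W|^2)$, while $\nabla V(z)=(\nabla M(z)-zM(z))/M(z)$. Therefore
$$\mathbb E|\nabla V(\zeta\theta)|^2+|\mathbb EV(\zeta\theta)|\le C\delta^2\qquad(|\zeta|\le c).$$
The $L^2$-valued holomorphic function $\zeta\mapsto\nabla V(\zeta\theta)$ vanishes to second order at $0$, and $\mathbb EV(\zeta\theta)$ vanishes to fourth order. Schwarz's lemma improves the right side to $C\delta^2|\zeta|^4$. After enlarging $A$, this is (9) with $D=Cd\delta^2=C\Lambda/d$. ∎

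**Proof of Theorem 3.** For $J$, we have $\Phi(t)=(\mathbb Ee^{it\cdot Y})^n$. Repeat the proof of Theorem 2 with the value of $D$ from Lemma 8.

For $I$, take $r=c/A$ and $R=r\sqrt n$. Then $I_r=Z_R(n^{-1/2})$ exactly. Proposition 7 applies with the same $D$, and $I_r\ge e^{-Cd}$ as before. The function $f$ is convex, with $f(0)=0$ and $f\ge|x|^2/4$ on $B_r$. Hence outside $B_r$,
$$f(x)\ge r|x|/4\ge(r/4)\log(1+|x|^2).$$
So (12) and (13) apply. Their error is absorbed because $\Lambda/d\ge1$. ∎

**Proof of Corollary 4.** We use three known facts about a log-concave vector $Y$ with mean zero and identity covariance.

1. For a unit vector $u$, the variable $u\cdot Y$ has a log-concave density bounded by $1$, and $\mathbb Ee^{|u\cdot Y|/C}\le2$ [11, Section 5].
2. For polynomials $P$ of degree at most two, $\|P(Y)\|_4\le C\|P(Y)\|_2$ [12].
3. $\operatorname{Var}|Y|^2\le8d$ and $\|\mathbb EY^{\otimes3}\|_{\rm HS}^2\le4d$. These are Theorems 1.1 and 1.2 of Chen and Klartag [13]. The first bound, with an unspecified constant, is due to Klartag and Lehec [14].

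Every tilt of $X$ is log-concave, so it has exponential moments near $0$. Thus the domain of $K$ is open. The function $K(\tau)-\tau\cdot\bar x$ is lower semicontinuous, and it is coercive because $\bar x$ is interior to the support. Its minimizer is the saddlepoint. The corresponding $Y$ is log-concave, so facts 1–3 give $\sigma\le C$ and $\Lambda\le Cd$.

It remains to check Fourier decay. Let $\phi$ be the characteristic function of $\xi=u\cdot Y$. The density of $\xi$ is unimodal and bounded by $1$, so it has total variation at most $2$. For $|t|\ge4$ this gives
$$|\phi(t)|\le2/|t|\le(1+t^2)^{-1/5}.$$

For $0<|t|\le4$, choose $x_0$ with $|\phi(t)|=\mathbb E\cos t(\xi-x_0)$, and put $\mathcal L=x_0+(2\pi/t)\mathbb Z$. At most three points of $\mathcal L$ lie within $1/12$ of $[-2,2]$. By Chebyshev's inequality and the density bound,
$$\mathbb P\big(\operatorname{dist}(\xi,\mathcal L)\ge1/12\big)\ge\tfrac34-\tfrac12=\tfrac14.$$
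Since $1-\cos y\ge2\pi^{-2}\operatorname{dist}(y,2\pi\mathbb Z)^2$, we get $|\phi(t)|\le1-ct^2\le(1+t^2)^{-c}$.

Theorem 3 now gives the remainder bounds. For the last assertion, Wick's formula gives
$$b_1=\tfrac12\mathbb Ef_3(G)^2-\mathbb Ef_4(G)=\frac d4+\frac{\|\mathbb EY^{\otimes3}\|_{\rm HS}^2}{12}-\frac{\operatorname{Var}|Y|^2-\big|\mathbb E[|Y|^2Y]\big|^2}8 .$$
The last numerator lies in $[0,8d]$, by Bessel's inequality and fact 3. Hence $-3d/4\le b_1\le7d/12$. Now take $L=2$. ∎

**Conditional densities and marginal posteriors.** Split a log-concave $X$ into two blocks of arbitrary dimensions. The double saddlepoint approximation to a conditional density is a ratio of two saddlepoint approximations. The Tierney–Kadane approximation to the marginal posterior of a block of canonical parameters is a ratio of two Laplace approximations.

Tilts and marginals of log-concave laws are log-concave, so Corollary 4 applies to every factor. Both ratios therefore have relative error $O(d/n)$ for $n\ge Cd$, uniformly in the argument. For this class of models, this answers the question in [1] about parameters of interest of growing dimension.

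## 7. Sharpness

**The remainder in Theorem 1, for every $d$ and $L$.** Take $f=|x|^2/2+|x|^4/4$ and $h=0$. The hypotheses hold for all $L$ with $A=1$ and $\kappa=1/2$.

With $t=-s^2$, the formal series $\mathbb Ee^{F_s(G)}=\sum_ja_jt^j$ satisfies
$$4(j+1)a_{j+1}=(d+4j)(d+4j+2)a_j.$$
Hence $u=t\frac d{dt}\log\sum_ja_jt^j=\sum_ku_kt^k$ satisfies
$$4u=t\big[16(tu'+u^2)+8(d+1)u+d(d+2)\big].$$
It follows that all $u_k$ are positive, that $u_1=d(d+2)/4$, and that $u_{k+1}\ge(d+k+1)u_k$. Therefore
$$|b_L|=\frac{u_L}L\ge\frac d{4L}\prod_{j=1}^L(d+j)\ge d\big(c(d+L)\big)^L.$$
By (3) at order $L+1$, the order-$L$ remainder is asymptotic to $b_Ln^{-L}$ as $n\to\infty$. So only the constant in (3) can be improved.

**The saddlepoint remainder and the range of dimensions.** Take $f=\frac12\log(1+|x|^2)$ and $h=0$ in Theorem 1. In Theorem 2, take $\tau=0$ and a sum of $n$ copies of $G_0G$, where $G_0$ is an independent scalar standard normal. The hypotheses hold with absolute constants, and in both cases the ratio is
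$$\Big(\frac n{2\pi}\Big)^{d/2}\int_{\mathbb R^d}(1+|x|^2)^{-n/2}dx .$$
This is infinite for $d\ge n$. So the range $d\le c'n$ is optimal up to the constant.

For even $d<n$, the ratio equals $\prod_{j\le d/2}(1-2j/n)^{-1}$. Its logarithm is
$$\sum_{k\ge1}\frac1{kn^k}\sum_{j\le d/2}(2j)^k.$$
All terms are positive, so the order-$L$ remainder is at least $d^{L+1}/(2L(L+1)n^L)$. For $L\le d$ this matches (3) and (5), including when $d$ is proportional to $n$.

**The log-concave rate.** If $X$ has independent exponential coordinates, then
$$I=J^{-1}=\Big(\frac{n!}{\sqrt{2\pi n}\,(n/e)^n}\Big)^d\ge e^{d/(12n+1)}.$$
So the rate $d/n$ in Corollary 4 is optimal. The uncorrected approximations have vanishing relative error, uniformly over log-concave laws, if and only if $d=o(n)$.

## References

1. Y. Tang and N. Reid, *Laplace and saddlepoint approximations in high dimensions*, arXiv:2107.10885.
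2. Anya Katsevich, *The Laplace asymptotic expansion in high dimensions*, arXiv:2406.12706.
3. Alexander Katsevich and Anya Katsevich, *High-dimensional Laplace asymptotics up to the concentration threshold*, arXiv:2602.23151.
4. Alexander Katsevich, *Saddlepoint approximation and central limit theorem for densities in high dimensions*, arXiv:2510.21545.
5. Z. Shun and P. McCullagh, *Laplace approximation of high dimensional integrals*, J. Roy. Statist. Soc. B 57 (1995).
6. A. Barvinok, *Combinatorics and Complexity of Partition Functions*, Springer, 2016. See also his *Computing Gaussian and exponential integrals in $\mathbb R^n$*, arXiv:2606.23556.
7. A. Guionnet and É. Maurel-Segala, *Combinatorial aspects of matrix models*, ALEA 1 (2006).
8. W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980, Chapter 6.
9. S. Bobkov, G. Chistyakov and F. Götze, *Normal approximation for weighted sums under a second-order correlation condition*, Ann. Probab. 48 (2020).
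10. S. Bobkov and M. Ledoux, *From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities*, Geom. Funct. Anal. 10 (2000).
11. L. Lovász and S. Vempala, *The geometry of logconcave functions and sampling algorithms*, Random Structures Algorithms 30 (2007).
12. A. Carbery and J. Wright, *Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$*, Math. Res. Lett. 8 (2001).
13. Y. Chen and B. Klartag, *Digesting the proof of the sharp thin-shell inequality*, arXiv:2607.23307.
14. B. Klartag and J. Lehec, *Thin-shell bounds via parallel coupling*, preprint, 2025.
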